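\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}

\title{Sharp local bounds on a fractional generalization of Tuza's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $H$, write $\nu^{(r-1)}(H)$ for the largest number of edges no two of which share $r-1$ vertices, and $\tau^{*(r-1)}(H)$ for the least weight of a fractional cover of the edges by $(r-1)$-sets. Basit, McGinnis, Simmons, Sinnwell and Zerbib bounded the ratio of these parameters by about $3r/4$, and Wang recently obtained the optimal universal constant $(r+1)/2$. We show that the ratio is governed by the largest number of edges on $r+1$ vertices. Our main result implies that if this number is at most $t$, where $t\ge(\frac12+\varepsilon)r$ and $r$ is large, then
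\[
\tau^{*(r-1)}(H)/\nu^{(r-1)}(H)\le t/2.
\]
This bound is attained, and its range is asymptotically best possible: it is false for every even $t\le (r+1)/2$. For all $t\ge2$ we prove the bound $t/2+(1+o(1))r/\ln r$, which is tight up to a constant factor. Both upper bounds hold for weighted matchings, and $t$ may vary from edge to edge. We also extend Wang's theorem to weighted matchings for every $r$.
\end{abstract}

\section{Introduction}

\subsection{Definitions}
An \emph{$r$-graph} $H$ is a finite family of $r$-sets, called edges. We write $K_{r+1}^r$ for the complete $r$-graph on $r+1$ vertices. For real functions $x,y$ on $H$ and $A\subseteq H$, put $x(A)=\sum_{e\in A}x_e$ and $x\cdot y=\sum_{e\in H}x_ey_e$.

An \emph{$(r-1)$-matching} is a family of edges in which no $(r-1)$-set is contained twice, and $\nu^{(r-1)}(H)$ is the size of a largest one. We let $\tau^{(r-1)}(H)$ be the least number of $(r-1)$-sets needed for each edge to contain one of them. A \emph{fractional $(r-1)$-matching} is a function $y:H\to\RR_{\ge0}$ whose sum over the edges through any $(r-1)$-set is at most $1$. By LP duality, the maximum of $y(H)$ over these functions is the fractional covering number $\tau^{*(r-1)}(H)$.

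A \emph{weight function} is a function $w:H\to\RR_{\ge0}$. Let $\nu_w^{(r-1)}(H)$ be the maximum of $w(M)$ over $(r-1)$-matchings $M$, and let $\nu_w^{*(r-1)}(H)$ be the maximum of $w\cdot y$ over fractional $(r-1)$-matchings $y$. For $w\equiv1$ these are $\nu^{(r-1)}(H)$ and $\tau^{*(r-1)}(H)$.

For $e\in H$, let $t(e)$ be the least integer $t\ge2$ such that every $(r+1)$-set containing $e$ spans at most $t$ edges. Thus $2\le t(e)\le r+1$.

\subsection{Tuza's conjecture and its fractional versions}
Tuza~\cite{tuza} conjectured that if a graph has at most $k$ edge-disjoint triangles, then some $2k$ edges meet all its triangles. The following extension to hypergraphs was proposed by Aharoni and Zerbib.

\begin{conjecture}[Aharoni--Zerbib~\cite{az}]\label{conj:az}
Every $r$-graph $H$ with $r\ge3$ satisfies $\tau^{(r-1)}(H)\le\lceil\frac{r+1}2\rceil\nu^{(r-1)}(H)$.
\end{conjecture}

Parker~\cite{parker} verified it when $\nu^{(r-1)}(H)\le3$, and Guruswami and Sandeep~\cite{gs} showed that $\tau^{(r-1)}(H)\le(\frac r2+O(\sqrt{r\ln r}))\tau^{*(r-1)}(H)$. Our subject is the other fractional relaxation, which concerns the supremum $h^*(r,r-1)$ of $\tau^{*(r-1)}(H)/\nu^{(r-1)}(H)$ over all $r$-graphs.

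For the triangles of a graph this ratio is at most $2$, by a theorem of Krivelevich~\cite{kriv}. Aharoni and Zerbib~\cite{az} showed that $h^*(r,r-1)\le r-1$ for $r\ge3$. The main theorem of Basit, McGinnis, Simmons, Sinnwell and Zerbib~\cite{bmssz} lowers this, for $r\ge5$, to $\frac34r-\frac r{4(r+1)}$ when $r$ is even and to $\frac34r-\frac r{4(r+2)}$ when $r$ is odd. Wang then found the exact value.

\begin{theorem}[Wang~\cite{wang}]\label{thm:wang}
$h^*(r,r-1)=\frac{r+1}2$ for every $r\ge2$.
\end{theorem}

The constant is attained by $K_{r+1}^r$, so any stronger inequality has to take the structure of $H$ into account. For triangles this was done by Haxell, Kostochka and Thomass\'e~\cite{hkt}. They proved that graphs close to equality in Krivelevich's theorem contain many copies of $K_4$, and that the ratio is at most $1.8$ in $K_4$-free graphs.

To study the question in higher uniformity, define for $2\le t\le r+1$
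\[
h_t^*(r)=\sup\left\{\frac{\tau^{*(r-1)}(H)}{\nu^{(r-1)}(H)}:\ H\text{ is an $r$-graph with }t(e)\le t\text{ for all }e\in H\right\}.
\]
Any $t$ edges of $K_{r+1}^r$ show that $h_t^*(r)\ge t/2$. Theorem~\ref{thm:wang} says that equality holds for $t=r+1$.

\subsection{Our results and organization of the paper}
Our main theorem replaces the constant $\frac{r+1}2$ by a local one.

\begin{theorem}\label{thm:exact}
Let $\varepsilon>0$ and let $r\ge r_0(\varepsilon)$. For every $r$-graph $H$ and weight function $w$ there is an $(r-1)$-matching $M$ with
\[
\nu_w^{*(r-1)}(H)\le\frac12\sum_{e\in M}\max\left\{t(e),\left(\tfrac12+\varepsilon\right)r\right\}w_e.
\]
\end{theorem}

At the cost of a lower-order term, the maximum can be removed.

\begin{theorem}\label{thm:log}
Let $\varepsilon>0$ and let $r\ge r_0(\varepsilon)$. For every $r$-graph $H$ and weight function $w$ there is an $(r-1)$-matching $M$ with
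\[
\nu_w^{*(r-1)}(H)\le\sum_{e\in M}\left(\frac{t(e)}2+(1+\varepsilon)\frac r{\ln r}\right)w_e.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:large}. In Section~\ref{sec:lower} we show that $\frac12+\varepsilon$ cannot be replaced by a constant below $\frac12$ in the first, and that a term of order $r/\ln r$ is needed in the second.

\begin{theorem}\label{thm:lower}\hfill
\begin{enumerate}[(a)]
\item If $t$ is even and $2\le t\le\frac{r+1}2$, then $h_t^*(r)>t/2$.
\item $h_2^*(r)\ge(\frac12-o(1))\frac r{\ln r}$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

Taking $w\equiv1$ gives the following description of $h_t^*(r)$.

\begin{corollary}\label{cor:h}
Let $\varepsilon>0$, $r\ge r_0(\varepsilon)$ and $2\le t\le r+1$.
\begin{enumerate}[(a)]
\item If $t\ge(\frac12+\varepsilon)r$, then $h_t^*(r)=t/2$.
\item In all cases,
\[
\max\left\{\frac t2,\left(\frac12-\varepsilon\right)\frac r{\ln r}\right\}\le h_t^*(r)\le\frac t2+(1+\varepsilon)\frac r{\ln r}.
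\]
\end{enumerate}
\end{corollary}

Hence $h_t^*(r)=\Theta(t+r/\ln r)$ throughout, and $h_t^*(r)=(1+o(1))t/2$ whenever $t\ln r/r\to\infty$. The case $t=2$ includes all $r$-partite $r$-graphs and the hypergraphs of $r$-cliques of $K_{r+1}$-free graphs. For these the bound drops from $\frac{r+1}2$ to $(1+o(1))r/\ln r$.

A copy of $K_{r+1}^r$ contains at most one edge of an $(r-1)$-matching, so Theorem~\ref{thm:exact} also gives an exact stability version of Theorem~\ref{thm:wang}.

\begin{corollary}\label{cor:stab}
If $r$ is large and $H$ contains $k$ copies of $K_{r+1}^r$, then
\[
\tau^{*(r-1)}(H)\le\frac r2\,\nu^{(r-1)}(H)+\frac k2.
\]
\end{corollary}

Equality holds for disjoint unions of copies of $K_{r+1}^r$ and of $K_{r+1}^r$ minus an edge.

We begin, in Section~\ref{sec:weighted}, with a strengthening of Theorem~\ref{thm:wang} that holds in every uniformity.

\begin{theorem}\label{thm:weighted}
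For every $r\ge2$, every $r$-graph $H$ and every weight function $w$,
\[
\nu_w^{*(r-1)}(H)\le\frac{r+1}2\,\nu_w^{(r-1)}(H).
\]
\end{theorem}

All these results concern the fractional problem, and we do not settle Conjecture~\ref{conj:az}. Our $r_0(\varepsilon)$ is very large, and for $t=O(r/\ln r)$ we determine $h_t^*(r)$ only up to a constant factor.

\section{Weighted matchings in every uniformity}\label{sec:weighted}

\subsection{Preliminaries}
From now on, (fractional) $(r-1)$-matchings of $H$ are simply called (fractional) matchings. Two edges are \emph{adjacent} if they share exactly $r-1$ vertices. Let $N(e)$ be the set of edges adjacent to $e$, and let $N[e]=N(e)\cup\{e\}$. A \emph{clique} is a set of pairwise adjacent edges. A \emph{star} is the set of edges containing a given $(r-1)$-set, and a \emph{top} is the set of edges contained in a given $(r+1)$-set.

\begin{observation}\label{obs}\hfill
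\begin{enumerate}[(a)]
\item Adjacent edges $e,f$ lie in exactly one common star and one common top, whose union is $N[e]\cap N[f]$. Every clique is contained in a star or a top.
\item If $f\notin N[e]$, then $f$ has at most four neighbors in $N(e)$. An edge outside a top $Q$ has at most two neighbors in $Q$.
\item If $y$ is a fractional matching, then $y(N[e])\le r-(r-1)y_e$ for every edge $e$, and $y(Q)\le\frac12\max\{2,|Q|\}$ for every top $Q$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) The star and the top are those of $e\cap f$ and $e\cup f$. A common neighbor that misses a vertex $a\in e\cap f$ must equal $(e\cup f)\setminus\{a\}$. Such an edge is not adjacent to any edge of the star outside the top, which gives the claim on cliques.

(b) A common neighbor exists only if $|e\cap f|=r-2$. It then consists of $e\cap f$, a vertex of $e\setminus f$ and a vertex of $f\setminus e$. If $Q$ is the top of $W$ and $f\not\subseteq W$ has a neighbor in $Q$, then $|f\cap W|=r-1$, and all its neighbors in $Q$ contain $f\cap W$.

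(c) Each of the $r$ stars through $e$ has weight at most $1-y_e$ outside $e$. For the second claim, average the inequalities $y_e+y_f\le1$ over the pairs in $Q$.
\end{proof}

The next lemma adapts Reed's greedy proof of the fractional $\omega,\Delta,\chi$ bound~\cite[Chapter~21]{mr}; a weighted form of that bound is due to Edwards and King~\cite{ek}. We bias the random maximum matching by an auxiliary function $\lambda$. Exchanges of single edges also underlie the proof in~\cite{wang}.

\begin{lemma}\label{lem:reed}
Let $y:H\to\RR_{\ge0}$, $\lambda:H\to\RR_{>0}$ and $T\ge0$. Suppose that $\lambda(K)\le1$ for every clique $K$, and that $y(N[e])+y_e/\lambda_e\le2T$ for every $e\in H$. Then $w\cdot y\le T\nu_w^{(r-1)}(H)$ for every weight function $w$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the case $H=\emptyset$ being trivial. Choose a matching $M$ of maximum cardinality with probability proportional to $\prod_{f\in M}\lambda_f$, and let $\pi_f=\PP(f\in M)$.

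Fix $e\in H$. By maximality $M$ meets $N[e]$. If $M\cap N[e]=\{f\}$, then $M'=(M\setminus\{f\})\cup\{e\}$ is also a maximum matching, and $\PP(M)=\PP(M')\lambda_f/\lambda_e$. For a given $M'$ the possible edges $f$ form a clique, since otherwise two of them could replace $e$ in $M'$. Therefore $\PP(|M\cap N[e]|=1)\le\pi_e/\lambda_e$, and so
\[
\pi(N[e])+\pi_e/\lambda_e\ge2.
\]

Let $s\ge0$ be the largest number for which $y'=y-s\pi$ is nonnegative. For every $e$ we have $0\le y'(N[e])+y'_e/\lambda_e\le2(T-s)$. The support of $y'$ is smaller than $H$, so induction gives $w\cdot y'\le(T-s)\nu_w^{(r-1)}(H)$. Since $w\cdot\pi=\E w(M)\le\nu_w^{(r-1)}(H)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}
Let $y$ be a fractional matching, and delete the edges on which it vanishes. Put $\lambda_e=\psi(y_e)$, where $\psi(x)=x/(1+(r-1)x)$. Since $\lambda\le y$, every star has $\lambda$-weight at most $1$. Since $\psi$ is increasing and concave, adjacent edges satisfy $\lambda_e+\lambda_f\le2\psi(\frac12)=\frac2{r+1}$. A top $Q$ with at least two edges thus has $\lambda(Q)\le|Q|/(r+1)\le1$. By Observation~\ref{obs}(a), every clique has $\lambda$-weight at most $1$. Finally,
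\[
y(N[e])+y_e/\lambda_e\le r-(r-1)y_e+1+(r-1)y_e=r+1,
\]
so Lemma~\ref{lem:reed} applies with $T=\frac{r+1}2$. \qed

\section{\texorpdfstring{The case of large $r$}{The case of large r}}\label{sec:large}

Throughout this section $\ell=\ln r$, and $r$ is large in terms of all fixed constants.

\subsection{Preliminaries}
We use three known results. The first is the Bernstein form of the bounded differences inequality; see Warnke~\cite{warnke}.

\begin{lemma}\label{lem:conc}
Let $Z$ be a function of independent Bernoulli variables with success probabilities $\pi_i$. Suppose that changing the $i$th variable changes $Z$ by at most $c_i\le c$. Then for $a>0$,
\[
\PP(|Z-\E Z|\ge a)\le2\exp\left(-\frac{a^2}{2\sum_i\pi_ic_i^2+2ca/3}\right).
\]
\end{lemma}

The second is the Lov\'asz Local Lemma, together with the estimate of Haeupler, Saha and Srinivasan~\cite{hss} for the conditioned distribution.

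\begin{lemma}\label{lem:lll}
Consider finitely many bad events determined by independent variables. Suppose that each has probability at most $\beta$ and shares variables with at most $d$ bad events, where $4\beta d\le1$. Then the event $\mathcal G$ that none of them occurs has positive probability. Moreover, if an event $\mathcal E$ shares variables with at most $d$ bad events, then $\PP(\mathcal E\mid\mathcal G)\le(1-2\beta)^{-d}\,\PP(\mathcal E)$.
\end{lemma}

Applied to the complement of $\mathcal E$, this gives $\PP(\mathcal E\mid\mathcal G)\ge\PP(\mathcal E)-4\beta d$. The third result is due to Haxell~\cite{haxell}.

\begin{lemma}\label{lem:haxell}
If the vertices of a graph of maximum degree at most $d$, where $d\ge1$, are partitioned into classes of size at least $2d$, then some independent set meets every class.
\end{lemma}

We also need to eliminate very small values from a fractional matching.

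\begin{lemma}\label{lem:round}
For every fractional matching $y$ and weight function $w$ there is a fractional matching $y'$ with $w\cdot y'\ge(1-3/r)\,w\cdot y$ and the following properties. Its nonzero values are at least $r^{-5}/2$, it satisfies $y'_e\le y_e+r^{-5}$ for all $e$, and $y'_e=y_e/(1+2/r)$ whenever $y_e\ge r^{-5}$.
\end{lemma}

\begin{proof}
Call $e$ small if $y_e<r^{-5}$. Independently replace each small value $y_e$ by $r^{-5}$ with probability $r^5y_e$, and by $0$ otherwise. Then reset to $0$ all small edges lying in a star of weight more than $1+2/r$, and divide all values by $1+2/r$. The result $y'$ is a fractional matching with the last three properties.

Given that a small edge $e$ is rounded up, the weight of the rest of a star through $e$ has mean at most $1$ and variance at most $r^{-5}$. By Chebyshev's inequality, $e$ is then reset with probability at most $r\cdot r^{-3}$. Hence $\E y'_e\ge(1-3/r)y_e$ for every $e$, and some outcome is as required.
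\end{proof}

\subsection{A random matching with prescribed marginals}
Both theorems rest on the following proposition.

\begin{proposition}\label{prop:nibble}
Fix $0<\sigma<\frac12$. Let $H$ be an $r$-graph and let $p:H\to[r^{-7},1]$ satisfy
\begin{enumerate}[(i)]
\item $p(S)\le\ell/r$ for every star $S$;
\item $p(Q)\le1-1/\ell$ for every top $Q$;
\item $\prod_{Q}\bigl(1-p(Q\setminus\{e\})\bigr)\ge r^{2\sigma-1}$ for every $e\in H$, the product being over the tops that contain $e$.
\end{enumerate}
Let $\cF$ be a family of subsets of $H$ such that $p(F)\le r$ for all $F\in\cF$ and each edge lies in at most $r^3$ members of $\cF$. Then there is a random matching $M$ with
\[
\PP(e\in M)\ge(1-\ell^{-2})p_e\qquad\text{for all }e\in H,
\]
every outcome of which satisfies $\bigl||M\cap F|-p(F)\bigr|\le r/\ell$ for all $F\in\cF$.
\end{proposition}

The proof is a R\"odl nibble~\cite{rodl}, with weights updated as in Johansson's method (see~\cite{mr}). A logarithmic gain is familiar in triangle-free and locally sparse graphs~\cite{shearer,ms,davies}. Here, however, a clique may fill a constant fraction of a neighborhood, and the matching has to meet it with probability close to $1$.

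\begin{proof}
Put $\theta=1/\lceil\ell^{20}\rceil$, $\kappa=r^{-\sigma}$ and $\Delta=3\ell^2$. By (i) we have $p(N[e])\le\ell$ for every $e$. In particular, all the sets $N[e]$ and $F\in\cF$ have at most $r^8$ elements.

\medskip\noindent\textbf{Step 1: Partitioning the neighborhoods.}
Fix $e\in H$. Call the nonempty sets $S\setminus\{e\}$ and $Q\setminus\{e\}$, for stars $S\ni e$ and tops $Q\ni e$, the \emph{rows} and \emph{columns} of $e$. Each of these two families partitions $N(e)$.

We merge the columns into \emph{bundles}. A column of $p$-weight at least $\ell^{-3}$ is a bundle by itself. The others are grouped greedily into bundles of weight at most $2\ell^{-3}$, all but at most one of which have weight at least $\ell^{-3}$. This gives at most $\ell^4+1$ bundles. Set
\[
q_B=p(B)+\ell^{-7}\quad\text{for each bundle }B,\qquad \bar q=1-\frac1{2\ell}.
\]
By (ii), $q_B\le\bar q$, and so $-\ln(1-q_B)\le-\ln(1-p(B))+2\ell^{-6}$. If $B$ consists of several columns $C$, then
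\[
-\ln(1-p(B))\le p(B)+p(B)^2\le-\sum_{C\subseteq B}\ln(1-p(C))+2\ell^{-3}p(B).
\]
The error terms sum to $O(\ell^{-2})$ over all bundles of $e$. Thus (iii) yields
\begin{equation}\label{eq:prod}
\prod_B(1-q_B)^{-1}\le2r^{1-2\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 2: One round.}
Given $X:H\to\RR_{\ge0}$, call $e$ \emph{alive} if $X_e>0$. Call $X$ \emph{admissible} if every alive $e$ has $p_e\le X_e\le\kappa$ and $X(N[e])\le\Delta$, and if $X(F)\le2r$ for all $F\in\cF$.

Let $X$ be admissible. \emph{Activate} each alive edge $f$ independently with probability $\pi_f=1-\exp(-\theta X_f)\le\theta X_f$, and \emph{select} the activated edges that have no activated neighbor. Define
\[
X'_u=\begin{cases}
X_u\exp(\theta X(N[u]))&\text{if no edge of $N[u]$ is activated,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $X'_u\le2X_u$ and $\E X'_u=X_u$, and $u$ is selected with probability at least $(1-\theta\Delta)\theta X_u$.

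For each alive $e$, each row or bundle $A$ of $e$, and each $F\in\cF$, declare the following events bad.
\begin{itemize}
\item[(B1)] No edge of $N[e]$ is activated, and
\[
X'(A)>\sum_{u\in A}X_u\exp\bigl(\theta X(N[u]\cap N[e])\bigr)+\theta^2.
\]
\item[(B2)] Either $X'(F)$ or the number of activated edges in $F$ differs from its mean by more than $\theta^2r$.
\item[(B3)] At least $\ell^2$ edges of $N[e]$ are activated.
\item[(B4)] There are $m=\lceil12\theta^2\Delta r\rceil$ disjoint pairs of adjacent activated edges, each pair meeting $F$.
\end{itemize}
We claim that each has probability at most $\beta=\exp(-\ell^2)$. For any $A\subseteq H$, changing the status of an alive edge $f$ changes $X'(A)$ by at most $c_f=2X(A\cap N[f])$, and
\[
\sum_f\pi_fc_f\le2\theta\sum_{u\in A}X_uX(N[u])\le2\theta\Delta X(A).
\]

For (B1), condition on no edge of $N[e]$ being activated. The sum in (B1) is then the mean of $X'(A)$. For $f\notin N[e]$, Observation~\ref{obs}(b) gives $c_f\le8\kappa$, and $\sum_f\pi_fc_f\le1$. Lemma~\ref{lem:conc} bounds the probability by $2\exp(-\theta^4r^\sigma/22)$.

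For $X'(F)$ we have $c_f\le2\Delta$ and $\sum_f\pi_fc_f\le r$, which gives the bound $2\exp(-\theta^4r/(6\Delta))$. The same bound holds for the number of activated edges in $F$. This deals with (B2).

The event (B3) has probability at most $(\theta\Delta)^{\ell^2}$. The expected number of adjacent activated pairs meeting $F$ is at most $2\theta^2\Delta r$, so (B4) has probability at most $(2\theta^2\Delta r)^m/m!\le2^{-m}$. The claim follows.

Each bad event depends on at most $r^{16}$ activations, and each activation is involved in at most $r^{18}$ bad events. So Lemma~\ref{lem:lll} applies with $d=r^{34}$, and $4\beta d\le r^{-20}$. A \emph{round} is the experiment above, conditioned on no bad event occurring. Alive edges have $X_u\ge r^{-7}$, so in a round
\begin{equation}\label{eq:marg}
\E X'_u\ge(1-2r^{-20})X_u,\qquad \PP(u\text{ is selected})\ge(1-2\theta\Delta)\theta X_u.
\end{equation}

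\medskip\noindent\textbf{Step 3: Iteration.}
Start from $X^0=p$, and obtain $X^{i+1}$ from $X^i$ by one round. Let $\phi_q(s)=q/(1-qs)$. For $0<q\le\bar q$ and $0\le s\le1$, this function is increasing in $q$ and $s$, and it satisfies $\phi_q'=\phi_q^2$ and $\phi_q\le2\ell q$.

We prove by induction on $i\le1/\theta$ that $X^i$ is admissible, and that for every edge $e$ alive in $X^i$, each bundle $B$ and row $R$ of $e$ satisfy
\begin{equation}\label{eq:track}
X^i(B)\le\phi_{q_B}(i\theta),\qquad X^i(R)\le\ell^{-12}\phi_{\bar q}(i\theta).
\end{equation}
This is clear for $i=0$. Assume it for all $j<i$, and let $e$ be alive in $X^i$. No edge of $N[e]$ has been activated so far, and (B1) has never occurred. We use $\exp(x)\le1+x+x^2$ for $0\le x\le1$, and $\theta(\Delta^3+1)\le\ell^{-13}$. For each row or bundle $A$ of $e$ we obtain
\[
X^i(A)\le p(A)+\ell^{-13}+\theta\sum_{j<i}\sum_{u\in A}X^j_u\,X^j(N[u]\cap N[e]).
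\]
If $u$ lies in the row $R$ and the bundle $B$, then $N[u]\cap N[e]\subseteq\{e\}\cup R\cup B$ by Observation~\ref{obs}(a). Also $X^j_e+X^j(R)\le\rho:=3\ell^{-11}$, and $\theta\sum_{j<i}\phi_q(j\theta)^2\le\phi_q(i\theta)-q$. Therefore
\begin{align*}
X^i(B)&\le p(B)+\ell^{-13}+2\ell\rho+\phi_{q_B}(i\theta)-q_B\le\phi_{q_B}(i\theta),\\
X^i(R)&\le\ell/r+\ell^{-13}+\rho^2+\ell^{-12}\bigl(\phi_{\bar q}(i\theta)-\bar q\bigr)\le\ell^{-12}\phi_{\bar q}(i\theta).
\end{align*}
This proves \eqref{eq:track}, and it follows that $X^i(N(e))\le2\ell\sum_Bq_B\le\Delta-1$. Since $\int_0^1\phi_q=-\ln(1-q)$, inequality \eqref{eq:prod} gives
\[
p_e\le X^i_e=p_e\exp\Bigl(\theta\sum_{j<i}X^j(N[e])\Bigr)\le\frac\ell r\cdot\exp(\kappa)\cdot2r^{1-2\sigma}\le\kappa.
\]
Finally, (B2) has never occurred, so
\begin{equation}\label{eq:F}
|X^i(F)-p(F)|\le\theta r\qquad\text{for all }F\in\cF.
\end{equation}
Thus $X^i$ is admissible, and the induction is complete.

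\medskip\noindent\textbf{Step 4: The matching.}
Let $M$ consist of the edges selected in the $1/\theta$ rounds. Edges selected in the same round are not adjacent, and once $e$ is selected no edge of $N[e]$ stays alive. So $M$ is a matching, and no edge is selected twice. By \eqref{eq:marg},
\[
\PP(e\in M)\ge(1-2\theta\Delta)(1-2r^{-20})^{1/\theta}p_e\ge(1-\ell^{-2})p_e.
\]

Now fix $F\in\cF$ and a round. By \eqref{eq:F} and the absence of (B2), the number of activated edges in $F$ is $\theta p(F)+O(\theta^2r)$. Take a maximal family of disjoint pairs as in (B4); it covers fewer than $2m$ edges. Every activated but unselected edge of $F$ lies in $N[f]$ for one of these edges $f$. As (B3) does not occur, there are at most $2m\ell^2=O(\theta^2\ell^4r)$ such edges. Summing over the rounds gives $|M\cap F|=p(F)+O(\theta\ell^4r)$, and this error is less than $r/\ell$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:log}}
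Both theorems assert that $\nu_w^{*(r-1)}(H)\le\sum_{e\in M}T_ew_e$ for certain positive numbers $T_e$. It suffices to find, for every weight function $w$ and fractional matching $y$, a matching $M$ with
\begin{equation}\label{eq:goal}
w(M)\ge\sum_{e\in H}\frac{w_ey_e}{T_e},
\end{equation}
since we may then replace $w_e$ by $T_ew_e$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Choose $0<\sigma<\frac12$ with $1/(1-2\sigma)\le1+\varepsilon/2$. Put $L=r/((1-2\sigma)\ell)$ and $U_e=t(e)/2+L\le r$. Apply Lemma~\ref{lem:round} to $y$ with the weights $w_e/U_e$, and define $p_e=y'_e/U_e$ on the support of $y'$. Then $p_e\ge r^{-7}$. Condition (i) of Proposition~\ref{prop:nibble} holds because $1/L\le\ell/r$.

If $C$ is a subset of a top, then $t(f)/2\ge y'(C)$ for all $f\in C$, by Observation~\ref{obs}(c). Hence
\[
1-p(C)\ge\frac1{1+y'(C)/L}\ge\exp(-y'(C)/L).
\]
The first inequality and $y'(C)\le\frac{r+1}2$ give (ii). The second and $y'(N(e))\le r$ give (iii). Proposition~\ref{prop:nibble}, with $\cF=\emptyset$, now yields a matching with
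\[
w(M)\ge(1-\ell^{-2})\Bigl(1-\frac3r\Bigr)\sum_e\frac{w_ey_e}{U_e}\ge\sum_e\frac{w_ey_e}{U_e+2r/\ell^2}.
\]
As $L+2r/\ell^2\le(1+\varepsilon)r/\ell$, this proves \eqref{eq:goal}.
\end{proof}

In Theorem~\ref{thm:exact} we cannot afford any loss. We first subtract from $w$ a multiple of the indicator function of each nearly tight top, as in the local ratio method~\cite{be}. This leaves room to apply Proposition~\ref{prop:nibble}. To recover the subtracted weight, we extend the matching to meet \emph{every} nearly tight top. Finishing a nibble with an independent transversal is an idea used in~\cite{rs,ls}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume $\varepsilon\le1/10$. Let $\gamma=\varepsilon/100$ and $\delta=\gamma^2$. For an edge $e$ and a top $Q$, put
\[
T_e=\tfrac12\max\{t(e),(\tfrac12+\varepsilon)r\},\qquad T_Q=\tfrac12\max\{|Q|,(\tfrac12+\varepsilon)r\}.
\]
Let $z_e=y_e/T_e\le4/r$. We must find a matching of weight at least $w\cdot z$. Since $T_e\ge T_Q$ for $e\in Q$, every top satisfies $z(Q)\le y(Q)/T_Q\le1$.

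\medskip\noindent\textbf{Step 1: Critical tops.}
Call a top $Q$ \emph{critical} if $z(Q)>1-\delta$. In that case
\begin{equation}\label{eq:crit}
y(Q)>(1-\delta)T_Q\ge\left(\tfrac14+\tfrac\varepsilon2-\delta\right)r,
\end{equation}
and so $|Q|\ge r/2$. The \emph{core} of a critical top $Q$ is the set of its edges with $y_e\ge\frac12-\gamma$. Suppose that $n_Q$ edges of $Q$ lie outside the core. At most one edge of $Q$ has $y_e>\frac12$, so $y(Q)\le T_Q+\frac12-\gamma n_Q$. Comparing with \eqref{eq:crit} gives $n_Q\le\delta r/\gamma=\gamma r$.

A core edge $e$ has $y(N[e])\le(\frac12+\gamma)r+1$ by Observation~\ref{obs}(c). Two critical tops through $e$ would meet only in $e$, and would give $y(N[e])\ge(\frac12+\varepsilon-2\delta)r-1$. Thus \emph{a core edge lies in only one critical top}. In particular, the cores are disjoint. Note also that a star contains at most two core edges.

\medskip\noindent\textbf{Step 2: Reducing the weights.}
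For each critical $Q$, let $D_Q$ consist of $\lceil2\delta r\rceil$ edges of its core with the smallest values of $w$. Let $A_Q$ be the rest of the core, and let $m_Q=\max_{e\in D_Q}w_e$. Core edges have $z_e\ge1/(2r)$, so $z(D_Q)\ge\delta$. Since $|Q\setminus A_Q|\le(\gamma+2\delta)r+1$, we also have
\begin{equation}\label{eq:A}
\frac r3\le|A_Q|\le r,\qquad z(A_Q)\ge1-5\gamma,\qquad y(A_Q)\ge\left(\tfrac14+\tfrac\varepsilon2-2\gamma\right)r.
\end{equation}

In what follows, sums over $Q$ range over the critical tops. Define $w'_e=w_e-\sum_{Q\ni e}m_Q$. By Step~1, $w'\ge0$ on each $A_Q$ and $w'\le0$ on each $D_Q$. Let $H'$ be the set of edges that have $w'_e\ge0$ and lie in no $D_Q$. It contains every $A_Q$, and $z(Q\cap H')\le1-\delta$ for every top $Q$, critical or not. Moreover,
\begin{equation}\label{eq:split}
w\cdot z=w'\cdot z+\sum_Qm_Qz(Q)\le\sum_{e\in H'}w'_ez_e+\sum_Qm_Q.
\end{equation}

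\medskip\noindent\textbf{Step 3: A first matching.}
Apply Lemma~\ref{lem:round} to the restriction of $y$ to $H'$, with the weights $w'_e/T_e$. Let $H''$ be the support of the resulting $y'$, which contains every $A_Q$. Put $p_e=(1+\delta/2)y'_e/T_e$ on $H''$, and $p_e=0$ elsewhere.

Then $p\ge r^{-7}$ on $H''$, and every star has $p$-weight at most $5/r$. Every top has $p$-weight at most $(1+\delta/2)(1-\delta+r^{-4})\le1-\delta/2$. Since $-\ln(1-x)\le2x/\delta$ for $0\le x\le1-\delta/2$, the product in (iii) is at least $\exp(-10/\delta)$. So Proposition~\ref{prop:nibble} applies to $H''$ with $\sigma=1/4$.

On $A_Q$ we have $y'=y/(1+2/r)$. By \eqref{eq:A}, this gives
\begin{equation}\label{eq:in}
p(A_Q)\ge z(A_Q)\ge1-5\gamma
\end{equation}
and $y'(A_Q)\ge(\frac14+\frac\varepsilon2-3\gamma)r$. For $e\in A_Q$, Observation~\ref{obs}(c) gives $y'(N[e])\le(\frac12+2\gamma)r$. Hence $y'(N(e)\setminus Q)\le r/4$, and
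\begin{equation}\label{eq:out}
p(N(e)\setminus Q)\le\frac{1+\delta/2}{1+2\varepsilon}\le1-\varepsilon.
\end{equation}

Let $\cF$ consist of the following sets.
\begin{itemize}
\item For critical $Q$ and $j\in\{1,2\}$, the set $F_Q^j$ of edges in $H''\setminus Q$ with at least $j$ neighbors in $A_Q$. By Observation~\ref{obs}(b) and \eqref{eq:out},
\[
p(F_Q^1)+p(F_Q^2)=\sum_{e\in A_Q}p(N(e)\setminus Q)\le(1-\varepsilon)|A_Q|\le r.
\]
\item For critical $Q$ and $e\in A_Q$, the set $F_e=\bigcup_{Q'\in\cQ_e}A_{Q'}$. Here $\cQ_e$ is the family of critical tops $Q'\ne Q$ for which $A_{Q'}$ contains a neighbor of $e$. A core edge has at most $r$ core neighbors, so $p(F_e)\le|\cQ_e|\le r$.
\end{itemize}
An edge lies in at most $4r$ sets of the first kind and at most $r^2$ of the second. We have $(1-\ell^{-2})(1+\delta/2)(1-3/r)\ge1$. So Proposition~\ref{prop:nibble} provides a matching $M\subseteq H''$ with
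\begin{equation}\label{eq:gain}
w'(M)\ge\sum_{e\in H'}w'_ez_e
\end{equation}
and $\bigl||M\cap F|-p(F)\bigr|\le r/\ell$ for all $F\in\cF$.

\medskip\noindent\textbf{Step 4: Meeting every critical top.}
Call a critical top \emph{missed} if it is disjoint from $M$. For a missed $Q$, let $L_Q$ be the set of edges in $A_Q$ with no neighbor in $M$. Then
\[
|L_Q|\ge|A_Q|-|M\cap F_Q^1|-|M\cap F_Q^2|\ge\varepsilon|A_Q|-2r/\ell\ge\varepsilon r/4.
\]
For $e\in L_Q$, inequality \eqref{eq:in} gives $|M\cap F_e|\ge(1-5\gamma)|\cQ_e|-r/\ell$. A top contains at most one edge of $M$, so at most $6\gamma r$ tops in $\cQ_e$ are missed. By Observation~\ref{obs}(b), $e$ has at most $12\gamma r$ neighbors in the sets $L_{Q'}$ with $Q'\ne Q$.

Since $\varepsilon r/4\ge24\gamma r$, we may apply Lemma~\ref{lem:haxell} to the graph of adjacencies between different sets $L_Q$. It gives pairwise nonadjacent edges, one from each $L_Q$. Adding them to $M$ produces a matching $M^+$ that meets each critical top exactly once. The added edges have $w'\ge0$. Hence, by \eqref{eq:gain} and \eqref{eq:split},
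\[
w(M^+)=w'(M^+)+\sum_Qm_Q\ge w'(M)+\sum_Qm_Q\ge w\cdot z.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Lower bounds on the function $h_t^*$}{Lower bounds}}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}
We construct an $r$-graph whose adjacency graph is the line graph of a $t$-regular graph of odd order. Recall that a proper edge coloring of a graph is \emph{strong} if any two color classes together form disjoint paths with at most two edges each.

\begin{lemma}\label{lem:base}
For every even $t\ge2$, some connected $t$-regular graph of odd order has a strong edge coloring with colors in $[2t]$.
\end{lemma}

\begin{proof}
Call the $t$-subsets of $[2t]$ \emph{types}. For $c\in[2t]$, let $O_c$ be the graph on the types containing $c$ in which two types are joined if their intersection is $\{c\}$. This is the Kneser graph of $(t-1)$-subsets of a $(2t-1)$-set, so it is $t$-regular, connected and not bipartite.

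Let $n$ be large, and let $A,B,C\subseteq[2t]$ be disjoint sets of size $t/2$. Take $tn$ vertices of each type, and one extra vertex of each of the types $A\cup B$, $B\cup C$ and $A\cup C$. The number of vertices is odd.

For each $c$ we choose a perfect matching, colored $c$, on the vertices whose type contains $c$, pairing only types adjacent in $O_c$. If $c\notin A\cup B\cup C$, use each edge of $O_c$ exactly $n$ times. Otherwise exactly two extra vertices are involved. Join their types by a walk of odd length in $O_c$, and change the multiplicities $n$ by $+1,-1,\dots,+1$ along the walk.

In the union of these matchings, adjacent vertices see exactly one common color. So the union is a simple $t$-regular graph and the coloring is strong. One of its components has odd order.
\end{proof}

Let $G=(V,E)$ be the graph from Lemma~\ref{lem:base}. Since $2t\le r+1$, we may list its color classes as $E_1,\dots,E_{r+1}$, some possibly empty. We pass to the standard homology cover of $G$ modulo $3$. Orient the edges, fix $o\in V$, and let $\partial:\FF_3^E\to\FF_3^V$ be the linear map sending each edge to its head minus its tail. Put
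\[
P=\{g\in\FF_3^E:\ \partial g=x-o\text{ for some }x\in V\}.
\]
The vertex $x=x(g)$ is determined by $g$. Since $G$ is connected, $|P|=|V|\cdot|\ker\partial|$, which is odd.

For each $g\in P$ and each edge $a$ at $x(g)$, join $g$ to $g+a$ or to $g-a$, according as $x(g)$ is the tail or the head of $a$. Give this edge the color of $a$. The result is a $t$-regular graph $\Gamma$ on $P$ with a strong edge coloring. It has no triangle, since a signed sum of three distinct edges of $G$ is nonzero.

Write $g_c$ for the restriction of $g$ to $E_c$. We claim that if $g,g'\in P$ agree outside $E_c\cup E_d$, then they are connected in $\Gamma$ by edges of colors $c$ and $d$. Indeed, $g'-g$ is supported on the forest $E_c\cup E_d$ and has boundary $x(g')-x(g)$. Hence $x(g)$ and $x(g')$ lie in the same tree, and $g'-g$ is the signed path between them. This path lifts to a path from $g$ to $g'$.

Let $W_g=\{(c,g_c):c\in[r+1]\}$, and let $H$ consist of the sets $W_g\cap W_{g'}$ for $gg'\in E(\Gamma)$. If $gg'$ has color $c$, this set has one element of every color except $c$, so $H$ is an $r$-graph.

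An $(r-1)$-subset of an edge of $H$ omits two colors $c,d$. By the claim, the edges of $\Gamma$ whose $r$-sets contain it lie in a single component in the colors $c,d$. There are therefore at most two of them, and if there are two, then they share an endpoint and have different colors. It follows that distinct edges of $\Gamma$ give distinct edges of $H$, and that these are adjacent exactly when the edges of $\Gamma$ share an endpoint. Also, every star of $H$ has at most two edges.

As $\Gamma$ is $t$-regular and triangle-free, every top has at most $t$ edges. The constant function $\frac12$ is a fractional matching, so
\[
\tau^{*(r-1)}(H)\ge\frac{t|P|}4>\frac t2\cdot\frac{|P|-1}2\ge\frac t2\,\nu^{(r-1)}(H).
\]
This proves part (a). \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}
Fix a large $r$, and let $n\to\infty$. Let $K$ be the complete $r$-partite $r$-graph with parts of size $n$. Any $r+1$ vertices span at most two of its edges. We first count its matchings by the method of Kleitman and Winston~\cite{kw}. Put $\beta=r/n^{r-1}$, $c_0=0$ and $c_m=1+(r+c_{m-1})/(1-\beta)$.

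\begin{lemma}\label{lem:count}
Every $A\subseteq K$ contains at most $(1-\beta)^{\binom m2}(|A|+c_m)^m/m!$ matchings of size $m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. There are $rn^{r-1}$ nonempty stars $S$ in $K$. By the Cauchy--Schwarz inequality, $\sum_S|B\cap S|^2\ge\beta|B|^2$ for every $B\subseteq K$. So every nonempty $B$ has an edge $e$ with $|B\setminus N[e]|\le(1-\beta)|B|+r$.

Order $A$ by repeatedly removing such an edge from the set that remains. Consider the edge removed when $b$ edges remain. By induction, the number of matchings of size $m$ in which it comes first is at most
\[
(1-\beta)^{\binom{m-1}2}\frac{((1-\beta)b+r+c_{m-1})^{m-1}}{(m-1)!}
=(1-\beta)^{\binom m2}\frac{(b+c_m-1)^{m-1}}{(m-1)!}.
\]
Summing over $1\le b\le|A|$ and comparing with an integral completes the proof.
\end{proof}

Let $d=\ln^2r$, and form $H$ by keeping each edge of $K$ independently with probability $d/n$. Put $\alpha=2\ln(dr)/r$ and $m=\lceil\alpha n^{r-1}\rceil$. Then $c_m\le m(r+1)(1-\beta)^{-m}=o(n^r)$. By Lemma~\ref{lem:count} and Stirling's formula, for large $n$ the expected number of matchings of size $m$ in $H$ is at most
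\[
\left(\frac{3d}\alpha\exp(-r\alpha/2)\right)^m=\left(\frac3{2\ln(dr)}\right)^m.
\]
Hence $\nu^{(r-1)}(H)<m$ with probability tending to $1$.

Let $D=d+d^{5/6}$. Give the value $1/D$ to each edge of $H$ all of whose stars have at most $D$ edges, and $0$ to the others. This is a fractional matching. By Chernoff's inequality, given $e\in H$, a fixed star through $e$ has more than $D$ edges with probability at most $\exp(-d^{2/3}/4)\le r^{-2}$. Thus
\[
\E\,\tau^{*(r-1)}(H)\ge\Bigl(1-\frac1r\Bigr)\frac dD\,n^{r-1}.
\]
We always have $\tau^{*(r-1)}(H)\le n^{r-1}$. So for large $n$ some outcome has both $\nu^{(r-1)}(H)\le\alpha n^{r-1}$ and $\tau^{*(r-1)}(H)\ge(1-\frac2r)\frac dDn^{r-1}$. Letting $r\to\infty$, we conclude that
\[
h_2^*(r)\ge\Bigl(1-\frac2r\Bigr)\frac d{D\alpha}=\Bigl(\frac12-o(1)\Bigr)\frac r{\ln r}.
\]
This proves part (b). \qed

\end{document}
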